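\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Bounding torsional rigidity from inscribed balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture that the torsional rigidity of a simply connected plane domain is at least three times the integral of the squared distance to its boundary. The inequality holds for every open subset of the plane, and we obtain its sharp analogue in three dimensions.
\end{abstract}

\section{Introduction}

A classical problem in elasticity is to estimate the resistance of a beam to twisting from the shape of its cross-section. For an open set $\Omega\subsetneq\R^d$, $d\ge2$, let
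$$
T(\Omega)=\sup_{v\in C_c^\infty(\Omega)}\int_\Omega\left(2v-|\nabla v|^2\right)dx .
$$
If $\Omega$ is bounded, then $T(\Omega)=\int u=\int|\nabla u|^2$, where $u\in H^1_0(\Omega)$ solves $-\Delta u=1$. For a simply connected plane domain, $P(\Omega)=4T(\Omega)$ is the torsional rigidity, see \cite{PS} for a general reference. The area bounds $P$ from above but not from below. A geometric quantity which does have the right size is the moment of inertia with respect to the boundary,
$$
I(\Omega)=\int_\Omega\delta(x)^2dx,\qquad \delta(x)=\dist(x,\R^d\setminus\Omega).
$$
Makai \cite{Ma} proved that $P\le4I$ for convex plane domains, and Avkhadiev \cite{Av} showed that $I\le P\le64I$ for all simply connected ones. Ba\~nuelos, van den Berg and Carroll \cite{BBC} studied such comparisons in every dimension. The lower bound $T\ge I/(2d)$ holds on any open set, since $u\ge\delta^2/(2d)$. This pointwise estimate is exact at the center of a ball, but its integral over the ball loses a factor $d+1$.

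The best constant in the lower bound has remained unknown. A disk satisfies $P=3I$, and it has been conjectured, see Salakhudinov \cite{S2}, that
\begin{equation}\label{Conj}
P(\Omega)\ge 3I(\Omega)\quad\text{for every simply connected plane domain }\Omega. \tag{C}
\end{equation}
In \cite{S2}, this is verified for polygons circumscribed about a circle, and $P>2I$ is obtained for convex domains. For general simply connected domains, the best bound we know of is $P\ge\frac32I$. It follows from the sharp inequality of \cite{S1}, in which the conformal radius replaces $\delta$.

Our starting point is a paper of Hartmann and Orsoni \cite{HO} on a different subject. To prove and extend the Aikawa--Hayashi--Saitoh formula \cite{AHS} for the Bergman norm of a sector, they place on each inscribed disk $D(x,r)$ the weight
\begin{equation}\label{Weight}
\frac1{2\pi}\left(r^2-|z-x|^2\right)^{-1/2}.
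\end{equation}
They apply Parseval's formula, integrate over the centers, and find after exchanging the integrals a kernel which is identically one. We borrow this scheme, but let the centers run through the whole domain and use the superposed weights as a test function for $T$. The weight \eqref{Weight} is the fundamental solution of the wave equation at time $r$. This tells us what to use in higher dimensions, and it provides a symmetry which will replace convexity.

We proceed in three steps.
\begin{enumerate}
\item From the inscribed balls we build two functions $a$ and $\psi\in H_0^1(\Omega)$. Parseval's formula, and a kernel equal to one, give
$$
\int a^2+\int|\nabla\psi|^2=I(\Omega)=2\int\psi .
$$
\item For convex sets, the mean value of $a$ is enough to deduce the sharp bound in every dimension. This argument fails without convexity.
\item For arbitrary open sets in dimensions two and three, we prove the pointwise estimate $a^2-|\nabla\psi|^2\ge\frac2{d+1}\psi$. It comes from the Brunn--Minkowski inequality, applied in every Lorentz frame.
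\end{enumerate}

Here is the outcome.

\begin{thm*}
Let $d\in\{2,3\}$. Every open set $\Omega\subsetneq\R^d$ satisfies
\begin{equation}\label{Main}
T(\Omega)\ge\frac{d+1}{2d}\int_\Omega\delta(x)^2dx .
\end{equation}
If $\Omega$ is a bounded domain which is regular for the Dirichlet problem, then equality holds if and only if $\Omega$ is a ball.
\end{thm*}

For $d=2$ this is $4T\ge3I$, so \eqref{Conj} is true, and no topological assumption is needed. Bounded simply connected plane domains are regular, so among them only disks give equality. For $d=3$ the constant $1/6$ is replaced by the optimal $2/3$. For $d\ge4$ we prove \eqref{Main} for convex sets only.

Section 2 contains the Parseval identity and an exact formula for the deficit in \eqref{Main}. Convex sets are treated in Section 3, and the theorem is proved in Section 4.

Throughout, $|X|$ is the Lebesgue measure of $X$, and $f_+=\max(f,0)$. Integrals with no indicated domain are over $\R^d$, and $\|\cdot\|$ is the norm of $L^2(\R^d)$. Functions in $H_0^1(\Omega)$ are extended by zero.

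\section{An identity on inscribed balls}

For $t>0$, let $E_t$ and $C_t$ be the distributions on $\R^d$ with Fourier transforms
$$
\widehat{E_t}(\xi)=\frac{\sin t|\xi|}{|\xi|},\qquad \widehat{C_t}(\xi)=\cos t|\xi| .
$$
These are the propagators of the wave equation. By the Paley--Wiener--Schwartz theorem they are supported in $\overline{B(0,t)}$. Also $C_t*1=1$. The formulas of Poisson and Kirchhoff \cite[Section 2.4]{Ev} state that
\begin{equation}\label{Kernels}
E_t=\frac{1}{2\pi}\frac{\mathbf 1_{\{|x|<t\}}\,dx}{\sqrt{t^2-|x|^2}}\quad(d=2),\qquad
E_t=\frac{dS|_{\{|x|=t\}}}{4\pi t}\quad(d=3).
\end{equation}

Call $f:\R^d\to\R$ \emph{admissible} if it is $1$-Lipschitz and $\{f>0\}$ is bounded. The main example is $f=\delta$ for a bounded $\Omega$. Let $\chi_t$ be the characteristic function of $\{f>t\}$, and set
\begin{equation}\label{Def}
a=a[f]=\int_0^\infty C_t*\chi_t\,dt,\qquad \psi=\psi[f]=\int_0^\infty E_t*\chi_t\,dt .
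\end{equation}
We have $\chi_t=0$ for large $t$, and
\begin{equation}\label{Bounds}
\|C_t*g\|\le\|g\|,\qquad \|E_t*g\|_{H^1}\le(1+t)\|g\|.
\end{equation}
Hence the integrals converge in $L^2$ and in $H^1$ respectively. Since $\int_0^rC_t\,dt=E_r$, we may also write
$$
a=\int_{\{f>0\}}E_{f(x)}(\cdot-x)\,dx .
$$
Thus, for $d=2$ and $f=\delta$, the function $a$ is the superposition of the weights \eqref{Weight} on the disks $D(x,\delta(x))$.

\begin{lem}\label{Basic}
Let $f$ be admissible.
\begin{enumerate}
\item[(i)] If $f_n\le f$ are admissible and $f_n\to f$ pointwise, then $a[f_n]\to a$ in $L^2$ and $\psi[f_n]\to\psi$ in $H^1$.
\item[(ii)] $\psi\in H_0^1(\{f>0\})$, and $a=0$ almost everywhere outside $\{f>0\}$.
\item[(iii)] $\int a=\int f_+$ and $\int\psi=\frac12\int f_+^2$.
\item[(iv)] $s^{-1}(\psi-\psi[f-s])\to a$ in $L^2$ as $s\downarrow0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the characteristic function of $\{f_n>t\}$ is at most $\chi_t$ and converges to it pointwise. The claim follows from \eqref{Bounds} and dominated convergence.

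For $s>0$, the Lipschitz condition gives $\{f\ge t+s\}+\overline{B(0,t)}\subset\{f\ge s\}$. So $a[f-s]$ and $\psi[f-s]$ are supported in $\{f\ge s\}$, which is a compact subset of $\{f>0\}$. Letting $s\downarrow0$ and using (i), we get (ii).

Evaluating the Fourier transforms of \eqref{Def} at $\xi=0$ gives (iii). Finally, on the Fourier side one checks that $\psi-\psi[f-s]=\int_0^sa[f-r]\,dr$, and (iv) follows from (i).
\end{proof}

The next result plays the role that the Aikawa--Hayashi--Saitoh formula has in \cite{HO}.

\begin{prop}\label{Parseval}
For every admissible $f$, in every dimension,
\begin{equation}\label{Energy}
\int a^2+\int|\nabla\psi|^2=\int f_+^2 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{Def} and the addition formula for the cosine,
$$
|\hat a(\xi)|^2+|\xi|^2|\hat\psi(\xi)|^2=\int_0^\infty\!\!\int_0^\infty\cos\big((t-s)|\xi|\big)\,\hat\chi_s(\xi)\overline{\hat\chi_t(\xi)}\,ds\,dt .
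$$
Parseval's formula and the symmetry in $s$ and $t$ now give
$$
\int a^2+\int|\nabla\psi|^2=2\int_0^\infty\!\!\int_0^t\int_{\{f>t\}}(C_{t-s}*\chi_s)(z)\,dz\,ds\,dt .
$$
We claim that the kernel $C_{t-s}*\chi_s$ equals $1$ on $\{f>t\}$. Indeed,
$$
1-C_{t-s}*\chi_s=C_{t-s}*(1-\chi_s)
$$
is supported in $\{f\le s\}+\overline{B(0,t-s)}$, which is contained in $\{f\le t\}$. The triple integral is therefore $2\int_0^\infty t\,|\{f>t\}|\,dt=\int f_+^2$.
\end{proof}

From now on we write
$$
c=\frac{d+1}{d},\qquad R[f]=\int\Big(a^2-|\nabla\psi|^2-\frac2{d+1}\,\psi\Big).
$$

\begin{prop}\label{Deficit}
Let $\Omega$ be bounded, and let $f\le\delta$ be admissible. Then
\begin{equation}\label{DeficitId}
T(\Omega)=\frac{d+1}{2d}\int f_+^2+\|\nabla(u-c\psi)\|^2+\frac{c^2}2R[f].
\end{equation}
\end{prop}

\begin{proof}
Put $J=\int f_+^2$ and $G=\|\nabla\psi\|^2$. By Lemma \ref{Basic}, $\psi\in H^1_0(\Omega)$ and $\int\nabla u\cdot\nabla\psi=\int\psi=J/2$. Hence
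$$
\|\nabla(u-c\psi)\|^2=T(\Omega)-cJ+c^2G .
$$
By \eqref{Energy}, $R[f]=J-2G-J/(d+1)=J/c-2G$. Eliminating $G$ gives \eqref{DeficitId}.
\end{proof}

It thus remains to show that $R[f]\ge0$ for $f=\delta$, or for functions $f$ approaching $\delta$ from below.

The restriction to bounded sets is harmless. Indeed $T(\Omega\cap B(0,n))\le T(\Omega)$, and the distance functions of $\Omega\cap B(0,n)$ increase to $\delta$. Note also that a ball $B$ of radius $r$ has
\begin{equation}\label{Ball}
T(B)=\frac{r^2|B|}{d(d+2)},\qquad I(B)=\frac{2r^2|B|}{(d+1)(d+2)},
\end{equation}
so that it gives equality in \eqref{Main}.

\section{The case of convex sets}

We will use a special case of Berwald's inequality \cite{Be}: if $g\ge0$ is concave on a bounded convex open set $\Omega\subset\R^d$, then
\begin{equation}\label{Berwald}
\Big(\int_\Omega g\Big)^2\ge\frac{d+2}{2(d+1)}\,|\Omega|\int_\Omega g^2 .
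\end{equation}

\begin{prop}\label{Convex}
Inequality \eqref{Main} holds for every convex open set $\Omega\subsetneq\R^d$ and every $d\ge2$.
\end{prop}

\begin{proof}
We may assume that $\Omega$ is bounded, and we take $f=\delta$. By \eqref{Energy} and Lemma \ref{Basic},
$$
R[\delta]=2\int a^2-\frac{d+2}{d+1}\,I(\Omega),\qquad \int a^2\ge\frac1{|\Omega|}\Big(\int a\Big)^2=\frac1{|\Omega|}\Big(\int\delta\Big)^2 .
$$
Since $\delta$ is concave on $\Omega$, \eqref{Berwald} gives $R[\delta]\ge0$. We conclude by Proposition \ref{Deficit}.
\end{proof}

{\bf Remark:} This case is elementary. It can also be deduced from \eqref{Berwald} by testing $T$ with combinations of $\delta$ and $\delta^2$, following the classical method of interior parallels. However, no estimate like \eqref{Berwald} holds for $\delta$ on simply connected domains. Attach to the unit disk a strip of width $\eps$ and length $\eps^{-2}$. As $\eps\to0$, the integral $\int\delta$ stays bounded, while $\int\delta^2\ge\pi/6$ and $|\Omega|\to\infty$. We therefore need local information on $a$.

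\section{Removing convexity in dimensions two and three}

We restate the main result before proving it.

\begin{thm}\label{Thm}
Let $d\in\{2,3\}$. For every open set $\Omega\subsetneq\R^d$,
$$
T(\Omega)\ge\frac{d+1}{2d}\,I(\Omega).
$$
Among bounded domains which are regular for the Dirichlet problem, equality holds exactly for balls.
\end{thm}

In these dimensions $m=E_1$ is a probability measure on the closed unit ball, by \eqref{Kernels}, and $E_t$ is the image of $t\,m$ under $\eta\mapsto t\eta$.

Let $\mathcal F$ be the class of $f\in C^1(\R^d)$ with $\sup|\nabla f|<1$. Suppose that $f$ is admissible or belongs to $\mathcal F$. For $s<f(z)$ and $|\eta|\le1$, the function $t\mapsto f(z+t\eta)-s-t$ is nonincreasing. It is positive exactly on an initial interval $[0,\tau)$, where $\tau=\tau(\eta;z,s)$ satisfies
\begin{equation}\label{Root}
s+\tau=f(z+\tau\eta).
\end{equation}
We define
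\begin{equation}\label{Psi}
\Psi(z,s)=\int_0^\infty(E_t*\chi_{s+t})(z)\,dt=\frac12\int\tau(\eta;z,s)^2\,dm(\eta).
\end{equation}
If $f\in\mathcal F$, the implicit function theorem shows that $\Psi$ is $C^1$ on $\{s<f(z)\}$, with
\begin{equation}\label{A}
A(z,s):=-\partial_s\Psi(z,s)=\int\frac{\tau\,dm(\eta)}{1-\eta\cdot\nabla f(z+\tau\eta)} .
\end{equation}
For admissible $f$ we have $\Psi(\cdot,s)=\psi[f-s]$ almost everywhere on $\{f>s\}$. If in addition $f\in\mathcal F$, Lemma \ref{Basic}(iv) shows that $A(\cdot,0)=a$ almost everywhere on $\{f>0\}$.

We will compare both $A$ and $\Psi$ with the size of the set of centers $x$ whose ball $B(x,f(x))$ contains $z$. After a translation we may take $(z,s)=(0,0)$, with $f(0)>0$. Write $\tau(\eta)=\tau(\eta;0,0)$, and set
$$
V=\{x:|x|<f(x)\}=\{r\omega:|\omega|=1,\ 0\le r<\tau(\omega)\}.
$$
Let $\varrho$ be the radius of the ball of volume $|V|$. Thus $\varrho^d$ is the mean value of $\tau^d$ on the unit sphere. Finally, let
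$$
h(x)=f(x)^2-|x|^2,\qquad V_\sigma=\{x\in V:h(x)>\sigma\}\quad(\sigma>0).
$$

\begin{lem}\label{Upper}
If $f$ is admissible or belongs to $\mathcal F$, then $\Psi(0,0)\le\frac2{d+1}\varrho^2$. If $\tau$ is continuous on the closed unit ball and equality holds, then $V=B(0,\varrho)$.
\end{lem}

\begin{proof}
For $d=3$, $m$ is the normalized surface measure on the unit sphere. H\"older's inequality gives
$$
\Psi(0,0)=\frac12\int\tau^2dm\le\frac12\Big(\int\tau^3dm\Big)^{2/3}=\frac12\varrho^2,
$$
and equality forces $\tau$ to be constant on the sphere.

Let $d=2$, $|\omega|=1$, $0\le r<1$ and $t=\tau(r\omega)$. The point $x=tr\omega$ satisfies $f(x)=t>|x|$, so $tr<\tau(\omega)$. By \eqref{Root} and the Lipschitz condition,
$$
t=f(x)\le f(\tau(\omega)\omega)+\tau(\omega)-tr=2\tau(\omega)-tr .
$$
Hence $\tau(r\omega)\le2\tau(\omega)/(1+r)$, and
$$
\Psi(0,0)\le2\varrho^2\int_0^1\frac{r\,dr}{(1+r)^2\sqrt{1-r^2}}=\frac23\varrho^2 .
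$$
In case of equality, $\tau(r\omega)=2\tau(\omega)/(1+r)$ for all $r$ and $\omega$, by continuity. Taking $r=0$ shows again that $\tau$ is constant on the sphere.
\end{proof}

For the lower bound on $A$ we use the Brunn--Minkowski inequality \cite{Ga}: if $X\subset\R^d$ is nonempty, bounded and open, and $B$ is a ball, then $|X+B|^{1/d}\ge|X|^{1/d}+|B|^{1/d}$.

\begin{lem}\label{Levels}
For $f\in\mathcal F$ and $\sigma>0$, the volume of $V_\sigma$ is at most that of a ball of radius $\big(\varrho-\frac{\sigma}{4\varrho}\big)_+$.
\end{lem}

\begin{proof}
We may assume that $V_\sigma\ne\emptyset$. Let $\varrho_\sigma$ be the radius of the ball of volume $|V_\sigma|$. Take $x\in V_\sigma$, $0<\lambda<1$ and $|b|^2\le\sigma\lambda(1-\lambda)$, and put $y=\lambda x+b$. By the Cauchy--Schwarz inequality,
$$
\big(|y|+|x-y|\big)^2\le\frac{|y|^2}\lambda+\frac{|x-y|^2}{1-\lambda}=|x|^2+\frac{|b|^2}{\lambda(1-\lambda)}\le|x|^2+\sigma<f(x)^2 .
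$$
Consequently $f(y)\ge f(x)-|x-y|>|y|$, that is, $y\in V$. We have shown that
$$
\lambda V_\sigma+B\big(0,\sqrt{\sigma\lambda(1-\lambda)}\big)\subset V .
$$
The Brunn--Minkowski inequality yields $\varrho\ge\lambda\varrho_\sigma+\sqrt{\sigma\lambda(1-\lambda)}$. Maximizing over $\lambda$, we get $2\varrho\ge\varrho_\sigma+\sqrt{\varrho_\sigma^2+\sigma}$, and therefore $\varrho_\sigma\le\varrho-\sigma/(4\varrho)$.
\end{proof}

\begin{lem}\label{Lower}
For $f\in\mathcal F$ we have $A(0,0)\ge\frac2{d+1}\varrho$.
\end{lem}

\begin{proof}
Let $d=2$. The map $x\mapsto\eta=x/f(x)$ is a diffeomorphism from $V$ onto the unit disk. Its inverse is $\eta\mapsto\tau(\eta)\eta$, and its Jacobian is $f^{-2}(1-\eta\cdot\nabla f)$. So \eqref{A} becomes
$$
A(0,0)=\frac1{2\pi}\int_V\frac{dx}{\sqrt{h(x)}}=\frac1{2\pi}\int_0^\infty|V\setminus V_\sigma|\,\frac{d\sigma}{2\sigma^{3/2}} .
$$
By Lemma \ref{Levels}, this does not increase if we replace $V$ by $B(0,\varrho)$ and $h(x)$ by $4\varrho(\varrho-|x|)$. Thus
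$$
A(0,0)\ge\int_0^\varrho\frac{r\,dr}{2\sqrt{\varrho(\varrho-r)}}=\frac23\varrho .
$$

Let $d=3$. The function $h$ is positive on $V$ and vanishes at the boundary point $\tau(\omega)\omega$. Its radial derivative there is $-2\tau(\omega)(1-\omega\cdot\nabla f)$, which is negative and bounded away from zero. In polar coordinates we obtain, as $\sigma\downarrow0$,
$$
|V\setminus V_\sigma|=\sigma\int_{S^2}\frac{\tau(\omega)\,dS(\omega)}{2(1-\omega\cdot\nabla f)}+o(\sigma)=2\pi A(0,0)\,\sigma+o(\sigma).
$$
On the other hand, Lemma \ref{Levels} gives $|V\setminus V_\sigma|\ge\pi\varrho\,\sigma+O(\sigma^2)$. Hence $A(0,0)\ge\varrho/2$.
\end{proof}

Together, Lemmas \ref{Upper} and \ref{Lower} show that every $f\in\mathcal F$ satisfies
\begin{equation}\label{Rest}
-\partial_s\Psi\ge\Big(\frac2{d+1}\Psi\Big)^{1/2}\qquad\text{on }\{s<f(z)\}.
\end{equation}
This does not yet involve the gradient in $z$. The symmetry of the weights will bring it in.

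\begin{prop}\label{Pointwise}
For $f\in\mathcal F$,
\begin{equation}\label{Lorentz}
(\partial_s\Psi)^2-|\nabla_z\Psi|^2\ge\frac2{d+1}\Psi\qquad\text{on }\{s<f(z)\}.
\end{equation}
\end{prop}

\begin{proof}
Consider the measure $\mathcal E=E_t\,dt$ on $\R^d\times\R$. For $d=2$ it is $\frac1{2\pi}(t^2-|x|^2)^{-1/2}dx\,dt$ on the cone $t>|x|$. For $d=3$ it is $dx/(4\pi|x|)$, carried by $t=|x|$. Both measures are invariant under Lorentz boosts. With $W=\{(x,t):t<f(x)\}$, formula \eqref{Psi} reads
$$
\Psi(p)=\mathcal E(W-p),\qquad p\in W .
$$

Fix $v\in\R^d$ with $|v|<1$, and let $\gamma=(1-|v|^2)^{-1/2}$. Let $(x',t')$ be the boosted coordinates in which $\partial_{t'}=\gamma(\partial_t+v\cdot\nabla_x)$. Put $F=t-f(x)$ and $\kappa=\sup|\nabla f|$. Then
$$
1-\kappa\le\partial_{t'}F\le2\gamma,\qquad(\partial_{t'}F)^2-|\nabla_{x'}F|^2=1-|\nabla f|^2\ge1-\kappa^2 .
$$
It follows that $W=\{t'<g(x')\}$ for a function $g\in C^1(\R^d)$ with $1-|\nabla g|^2\ge(1-\kappa^2)/(4\gamma^2)$. In particular $g\in\mathcal F$. By the invariance of $\mathcal E$, the function \eqref{Psi} associated with $g$ is $\Psi$ itself, expressed in the new coordinates. Applying \eqref{Rest} to $g$, we find
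$$
\frac{A-v\cdot\nabla_z\Psi}{\sqrt{1-|v|^2}}\ge\Big(\frac2{d+1}\Psi\Big)^{1/2}.
$$
The infimum of the left hand side over $|v|<1$ is $(A^2-|\nabla_z\Psi|^2)^{1/2}$ if $A\ge|\nabla_z\Psi|$, and $-\infty$ otherwise. This proves \eqref{Lorentz}.
\end{proof}

Estimate \eqref{Lorentz} is related in spirit to Weinberger's use of $|\nabla u|^2+\frac2du$ in \cite{We}, and to the Lorentzian Brunn--Minkowski theorem of Bahn and Ehrlich \cite{BE}. Neither result is needed here.

\begin{proof}[Proof of Theorem \ref{Thm}]
As noted in Section 2, we may assume that $\Omega$ is bounded. Let $\theta_\eps\ge0$ be a smooth mollifier supported in $B(0,\eps)$, where $0<\eps<1$, and set
$$
f_\eps=(1-\eps)\,\delta*\theta_\eps-\eps .
$$
Then $f_\eps\in\mathcal F$, $f_\eps\le\delta$, and $f_\eps\to\delta$ uniformly. In particular $f_\eps$ is admissible. The integrand of $R[f_\eps]$ is nonnegative almost everywhere on $\{f_\eps>0\}$, by Proposition \ref{Pointwise}. It vanishes almost everywhere outside this set, by Lemma \ref{Basic}(ii). So Proposition \ref{Deficit} gives
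$$
T(\Omega)\ge\frac{d+1}{2d}\int(f_\eps)_+^2 ,
$$
and the inequality follows on letting $\eps\to0$.

Balls give equality by \eqref{Ball}. Conversely, suppose that equality holds for a bounded regular domain $\Omega$. From now on $f=\delta$. For $z\in\Omega$, let
$$
V(z)=\{x:|x-z|<\delta(x)\},
$$
and let $\varrho(z)$ be the radius of the ball of the same volume. The function
$$
t\longmapsto\delta(z+t\eta)^2-t^2=\inf_{p\notin\Omega}\big(|z+t\eta-p|^2-t^2\big)
$$
is concave for $|\eta|\le1$, and positive at $t=0$. So $\tau(\eta;z,0)$ is its only positive zero, and it depends continuously on $(\eta,z)$. Hence $\Psi(\cdot,0)$ and $\varrho$ are continuous on $\Omega$.

By Lemma \ref{Basic}(i), along a subsequence $a[f_\eps]$, $\psi[f_\eps]$ and $\nabla\psi[f_\eps]$ converge almost everywhere to $a$, $\psi$ and $\nabla\psi$. The radii associated with $f_\eps$ converge to $\varrho(z)$ by dominated convergence. Passing to the limit in Proposition \ref{Pointwise} and Lemma \ref{Lower}, we get
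$$
a^2\ge|\nabla\psi|^2+\frac2{d+1}\psi,\qquad a\ge\frac2{d+1}\varrho\qquad\text{almost everywhere in }\Omega .
$$
Both remainders in \eqref{DeficitId} are thus nonnegative, so both vanish. This means that $\psi=u/c$, and that the first inequality above is an equality almost everywhere. By continuity, $\Psi(\cdot,0)=u/c$ and
$$
\frac{|\nabla u|^2}{c^2}+\frac2{d+1}\Psi(\cdot,0)\ge\frac4{(d+1)^2}\varrho^2\qquad\text{everywhere in }\Omega .
$$
Since $\Omega$ is regular, $u$ tends to zero at the boundary and attains its maximum at some $z_0\in\Omega$. There $\nabla u=0$, so $\Psi(z_0,0)\ge\frac2{d+1}\varrho_0^2$ with $\varrho_0=\varrho(z_0)$. The equality case of Lemma \ref{Upper} shows that $V(z_0)=B(z_0,\varrho_0)$.

For each $p\notin\Omega$, this ball lies in the half-space $H_p=\{x:|x-z_0|<|x-p|\}$. Hence $|p-z_0|\ge2\varrho_0$, and $B(z_0,2\varrho_0)\subset\Omega$. Now let $|\omega|=1$ and $x=z_0+\varrho_0\omega$, and choose $p\notin\Omega$ with $|x-p|=\delta(x)=\varrho_0$. The hyperplane $\partial H_p$ passes through $x$, so it is tangent to $B(z_0,\varrho_0)$ at $x$. Since $p$ is the reflection of $z_0$ in this hyperplane, $p=z_0+2\varrho_0\omega$. The whole sphere $\partial B(z_0,2\varrho_0)$ therefore lies outside $\Omega$. As $\Omega$ is connected, $\Omega=B(z_0,2\varrho_0)$.
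\end{proof}

{\bf Remark:} The planar theorem has a consequence for the Bergman space $A^2(\Omega)$ of any bounded open set $\Omega\subset\C$, namely
$$
\int_\Omega|\bar z-g(z)|^2\,dx\,dy\ge3\int_\Omega\delta(z)^2\,dx\,dy,\qquad g\in A^2(\Omega),
$$
with equality for $g=0$ on a disk centered at the origin. Indeed, $\int_\Omega(\bar z-g)\,\bar\partial u=-T(\Omega)$ and $\|\bar\partial u\|^2=T(\Omega)/4$, so the left hand side is at least $4T(\Omega)$. This link between torsion and the distance from $\bar z$ to $A^2(\Omega)$ is known, see \cite{FL}.

{\bf Remark:} For $d\ge4$ the distribution $E_t$ is not a positive measure, and the arguments of this section do not apply. Proposition \ref{Parseval} still gives $\|\nabla\psi\|^2\le I$, so testing with $\psi/2$ yields $T\ge I/4$, a bound that also follows by testing with $\delta^2/4$. We do not know whether \eqref{Main} holds for all nonconvex sets in these dimensions.

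\end{document}
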